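\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Embedding coupled dynamical systems with multiple delays: The exact minimal number of delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"ucken, Pade and Knauer showed that componentwise timeshifts reduce the number of delays in a network to the dimension $C$ of its cycle space, and that for generic delays no timeshift does better. We determine the minimal number of delays for every network and every distribution of delays, admitting all Lipschitz embeddings of the semiflow into delay differential equations of arbitrary dimension. It equals the rational rank $\rho\le C$ of the roundtrip times of the directed cycles. More precisely, a set of delays suffices if and only if the mean delay of each cycle is a rational convex combination of these delays and zero. The lower bound holds whenever the system has an equilibrium with generic linearization. We also show that the embedded system can be made globally attracting, at any exponential rate, with at most $r+1$ delays, where $r$ is the rational rank of the delay sums of all semicycles. In particular, two delays suffice whenever the given delays are commensurable. For strongly connected networks we decide exactly when the additional delay is needed.
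\end{abstract}

\section{Introduction}

Signals between neurons, lasers or genes need time to arrive, and models of such networks are therefore often delay differential equations (DDEs) with one delay for each connection \cite{Hale,Soriano}. Both analysis and simulation become harder with each further delay. It is thus natural to ask how many delays are really needed to produce the dynamics of a given network.

For a unidirectional ring, one delay suffices. This is seen by shifting each component in time by a suitable amount, as was done by Baldi and Atiya \cite{Baldi}, Mallet-Paret and Sell \cite{MPS}, and Perlikowski et al.\ \cite{Perlikowski}. In circuit design the same operation is called retiming \cite{Leiserson}. L\"ucken, Pade and Knauer \cite{LPK}, see also \cite{LPKY}, developed this componentwise timeshift transformation (CTT) for general networks. They proved that a connected network with $N$ nodes and $L$ links can be transformed into one with at most $C=L-N+1$ positive delays, and that for almost all delays no CTT achieves fewer. They also introduced an abstract relation between semiflows, CT-equivalence, and showed that it preserves stability if it is mediated by Lipschitz maps. Later, Wagemakers and Sanju\'an \cite{WS} and Wagemakers, Used and Sanju\'an \cite{WUS} used linear programming and maximal cuts to find CTTs that make more links instantaneous.

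These results leave two questions open. They do not give the minimal number for non-generic delays, such as the rational ones used in computations. Moreover, even for generic delays, the minimality of $C$ refers to timeshifts only. It does not exclude that another change of variables, perhaps nonlinear and nonlocal in time, removes further delays.

A simple example shows what can be gained. The equation
\begin{equation}
\dot x(t)=f\big(x(t),x(t-1),\dots,x(t-n)\big),\qquad n\ge2,\label{eq:example}
\end{equation}
has a single node, so a CTT does not change it. However, the copies $z_k(t)=x(t-k)$, $0\le k<n$, solve a closed system with the one delay $n$, because $x(t-k-l)$ equals either $z_{k+l}(t)$ or $z_{k+l-n}(t-n)$. This way of stacking copies is folklore for commensurable delays. The larger system has additional solutions, and these may destroy the stability of the original ones. They can be removed by adding the term $-\beta\,(z_k(t)-z_{k-1}(t-1))$, with large $\beta$, to the equation of each $z_k$, $k\ge1$. The result has two delays and the same bounded entire solutions as (\ref{eq:example}). We shall see that, in general, no attracting embedding with one delay exists.

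We carry this out for arbitrary networks and arbitrary real delays. Let $\rho$ and $r$ be the dimensions of the $\Q$-vector spaces spanned by the delay sums of the directed cycles and of all semicycles, respectively. Then $\rho\le r\le C$. Our results are as follows.
\begin{itemize}
\item Every network embeds into a system with $\rho$ delays. If it has an equilibrium with generic linearization, it has no Lipschitz embedding into any DDE with fewer delays. We also characterize all sets of delays which can be used (Theorem~\ref{thm:main}).
\item Every network has a globally attracting embedding with at most $\min\{C,r+1\}$ delays. For strongly connected networks the optimal number is $r$ or $r+1$, according to an explicit condition on the cycles (Theorem~\ref{thm:attr}).
\item For strongly connected networks with generic delays and a generic equilibrium, the number $C$ of \cite{LPK} is minimal in the whole Lipschitz CT-equivalence class (Corollary~\ref{cor:C}).
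\end{itemize}

The main difficulty lies in the lower bound. A Lipschitz map need not preserve characteristic roots, but only their real parts. We therefore have to recover the factors of a quasi-polynomial from the real parts of its roots. This resembles Shapiro's conjecture on common zeros of exponential polynomials, which D'Aquino, Macintyre and Terzo \cite{DMT} and D'Aquino and Eterovi\'c \cite{DE} deduced from Schanuel's conjecture. We count transcendence degrees in their spirit, but use only the relative Schanuel inequality proved by Ax \cite{Ax} and Kirby \cite{Kirby}. All our results are unconditional.

Sec.~\ref{sec:setup} fixes the notation, and Sec.~\ref{sec:spectrum} treats the spectrum of equilibria. In Sec.~\ref{sec:transformation} we define timeshifts with several copies and study the resulting embeddings. The main theorems are stated and proved in Sec.~\ref{sec:reduction}.

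\section{Delay-coupled networks and their cycles}\label{sec:setup}

As in \cite{LPK}, a network is a finite, weakly connected multidigraph with nodes $\mathcal N=\{1,\dots,N\}$ and links $\mathcal E$. A link $\ell$ has a source $s(\ell)$, a target $t(\ell)$ and a delay $\tau(\ell)\ge0$. Loops are allowed. With $I_j=\{\ell:t(\ell)=j\}$, the dynamics are
\begin{equation}
\dot x_j(t)=f_j\Big(\big(x_{s(\ell)}(t-\tau(\ell))\big)_{\ell\in I_j}\Big)\in\R,\qquad j=1,\dots,N.\label{eq:net}
\end{equation}
For a finite, possibly empty set $\Theta=\{\theta_1,\dots,\theta_m\}\subset(0,\infty)$, a \emph{$\Theta$-system} is any equation
\begin{equation}
\dot z(t)=g\big(z(t),z(t-\theta_1),\dots,z(t-\theta_m)\big),\qquad z(t)\in\R^n,\label{eq:target}
\end{equation}
of any dimension $n$. We say that it has $m$ delays. All right hand sides are assumed to be $C^1$ with bounded derivatives.

Equations (\ref{eq:net}) and (\ref{eq:target}) generate semiflows $\Phi$ on $X=C([-h,0],\R^N)$ and $\Psi$ on $Y=C([-h,0],\R^n)$, where $h>0$ is an upper bound for the delays. The maps $\Phi_t,\Psi_t$ are $C^1$ and globally Lipschitz, uniformly for bounded $t$ \cite{Hale}. Other admissible history lengths, including those of \cite{LPK}, give semiflows which are Lipschitz CT-equivalent to these by restriction and continuation.

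A \emph{cycle} is a simple directed cycle. For a directed path or cycle $p$ we write $|p|$ for its number of links and $\tau(p)$ for the sum of its delays. A \emph{semicycle} may also traverse links backwards, and their delays then enter its delay sum with a minus sign. Let $\Gamma\subset\R$ be the group generated by the delay sums of all semicycles, and put
\[
r=\operatorname{rank}\Gamma,\qquad \rho=\dim_\Q\operatorname{span}_\Q\{\tau(c):c\text{ a cycle}\}.
\]
The $C$ fundamental semicycles of a spanning tree generate $\Gamma$, so $\rho\le r\le C$. In a strongly connected network each backward step can be replaced by a directed path, which changes the delay sum by some $\tau(c)$. In this case the numbers $\tau(c)$ generate $\Gamma$, and $\rho=r$.

The CTT $x_j(t)\mapsto x_j(t+\eta_j)$ replaces $\tau(\ell)$ by $\tau(\ell)-\eta_{t(\ell)}+\eta_{s(\ell)}$ and preserves all delay sums of semicycles. The main theorem of \cite{LPK} provides a CTT after which the delays vanish on a spanning tree, while each other link carries the modulus of the delay sum of its fundamental semicycle. In particular, after a CTT,
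\begin{equation}
\tau(\ell)\in\Gamma\cap[0,\infty)\quad\text{for all }\ell\in\mathcal E,\label{eq:gauge}
\end{equation}
and at most $C$ delays are positive.

\section{Spectrum of a generic equilibrium}\label{sec:spectrum}

At an equilibrium of (\ref{eq:net}), let $a_\ell$ be the derivative of $f_{t(\ell)}$ with respect to the argument belonging to $\ell$. We call $a\in\R^{\mathcal E}$ the vector of \emph{gains}. The characteristic function is
\[
P_a(\lambda)=\det\big(\lambda I-A_a(\lambda)\big),\qquad A_a(\lambda)_{jk}=\sum_{t(\ell)=j,\ s(\ell)=k}a_\ell\,e^{-\tau(\ell)\lambda}.
\]

\subsection{Quasi-polynomials}

Let $\mathcal R$ be the ring of finite sums $\sum b_\gamma e^{-\gamma\lambda}$ with $b_\gamma,\gamma\in\C$. A \emph{quasi-polynomial} is an element $\sum p_\gamma(\lambda)e^{-\gamma\lambda}$ of $\mathcal R[\lambda]$. Its \emph{exponents} are the $\gamma$ with $p_\gamma\ne0$. A root is called \emph{trivial} if all $p_\gamma$ vanish there. The terms degree and monic refer to polynomials over $\mathcal R$.

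The ring $\mathcal R$ is a directed union of Laurent polynomial rings, hence an integrally closed domain. So each monic quasi-polynomial is a unique product of monic irreducible ones. Such a factor either is an ordinary linear polynomial or has no trivial root. In the second case we call it \emph{transcendental}.

Put
\[
\co\Theta=\Big\{\sum_k w_k\theta_k:\ w_k\in\Q,\ w_k\ge0,\ \sum_kw_k\le1\Big\}.
\]
A monic quasi-polynomial of degree $d$ is \emph{$\Theta$-bounded} if $\gamma\in n\co\Theta$ for each monomial $\lambda^{d-n}e^{-\gamma\lambda}$ which occurs in it. Ordinary monic polynomials are $\Theta$-bounded. By expansion of the determinant, so is every characteristic function $Q$ of a $\Theta$-system, and so is every translate of $Q$.

\begin{lemma}\label{lem:bounded}
A product of monic quasi-polynomials is $\Theta$-bounded if and only if all factors are.
\end{lemma}

\begin{proof}
Sufficiency follows from the convexity of $\co\Theta$ over $\Q$. Suppose that a factor contains $\lambda^{d-n}e^{-\gamma\lambda}$ with $\gamma\notin n\co\Theta$. Then $n\ge1$, and Farkas' lemma gives a $\Q$-linear map $\phi:\C\to\Q$ and $b\in\Q$ with $\phi\le b$ on $\co\Theta$ and $\phi(\gamma)>nb$. Assign the weight $kb+\phi(\gamma')$ to $\lambda^ke^{-\gamma'\lambda}$. The maximal weight of the monomials is additive under products. For each monic factor it is at least $b$ times the degree, and for one factor it is larger. Hence it is larger for the product, which therefore is not $\Theta$-bounded.
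\end{proof}

In particular, the exponents of a transcendental factor $F$ of $P_a$ are non-negative rational combinations of the delays. By Hadamard's factorization theorem $F$ has infinitely many roots. Only finitely many lie on any horizontal line, because a single monomial dominates at each end of the line.

\subsection{Genericity of the gains}

For a $\Q$-subspace $V\subset\C$, let $\hat V$ be the algebraic closure of $\Q(V,e^V)$. We call $V$ \emph{strong} if
\[
\td\big(x_1,\dots,x_n,e^{x_1},\dots,e^{x_n}\,/\,\hat V\big)\ge n
\]
whenever $x_1,\dots,x_n\in\C$ are $\Q$-linearly independent modulo $V$. Here $\td$ denotes the transcendence degree. We use the following consequence of Ax's theorem \cite{Ax}, proved by Kirby \cite[Theorem~1.2 and Sec.~3]{Kirby}:
\begin{quote}
\emph{Every finite subset of $\C$ lies in a countable strong subfield of $\C$ which is closed under $\exp$, namely its exponential algebraic closure.}
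\end{quote}
Let $K$ be this field for the set of delays $\tau(\ell)$.

\begin{definition}
The gains $a$, and an equilibrium with these gains, are called generic if

\emph{(G1)} for each cycle $c$ the monomial $\lambda^{N-|c|}e^{-\tau(c)\lambda}$ occurs in $P_a$,

\emph{(G2)} the distinct non-trivial roots of $P_a$ are linearly independent over $K$.
\end{definition}

\begin{lemma}\label{lem:generic}
For every network and all delays, the non-generic gains form a meagre null set in $\R^{\mathcal E}$.
\end{lemma}

The use of power sums in the proof is borrowed from the classical proofs of the converse of Abel's theorem, cf.\ \cite{Griffiths}.

\begin{proof}
The coefficient in (G1) is a polynomial in $a$ which contains the term $-\prod_{\ell\in c}a_\ell$. So (G1) fails only on a proper algebraic subset. The set $\mathcal B$ where (G2) fails is a countable union of projections of locally closed sets, hence $\sigma$-compact. It suffices to prove that it is a null set.

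Put $a(\sigma,\nu)_\ell=e^{\sigma+\nu\tau(\ell)}a_\ell$. For fixed real $\sigma,\nu$ this is an invertible linear function of $a$. By Fubini's theorem it is enough to show, for each fixed $a$, that $a(\sigma,\nu)\notin\mathcal B$ for almost all $(\sigma,\nu)\in\R^2$.

Let $\sum p_\gamma(\lambda)e^{-\gamma\lambda}$ be the product of the distinct transcendental factors of $P_a$, and set $G(w,\xi)=\sum p_\gamma(w)e^{-\gamma\xi}$. Since
\[
P_{a(\sigma,\nu)}(\lambda)=e^{N\sigma}\det\big(e^{-\sigma}\lambda I-A_a(\lambda-\nu)\big),
\]
all non-trivial roots of $P_{a(\sigma,\nu)}$ solve
\begin{equation}
G(e^{-\sigma}\lambda,\lambda-\nu)=0.\label{eq:G}
\end{equation}
We may assume $G\ne1$. The discriminant of $G$ with respect to $w$ is a non-zero entire function of $\xi$, so $G=\partial_wG=0$ holds only at countably many points. The rest of $\{G=0\}$ is a Riemann surface. On it, for fixed $\sigma$, multiple solutions of (\ref{eq:G}) correspond to critical points of the function $\nu=e^\sigma w-\xi$, which has countably many critical values. Hence all solutions of (\ref{eq:G}) are simple for almost all $(\sigma,\nu)$.

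The $n$-tuples of distinct simple solutions are covered by countably many holomorphic branches $(\lambda_1,\dots,\lambda_n)(\sigma,\nu)$, defined on bidiscs in $\C^2$. A non-zero holomorphic function vanishes only on a null subset of $\R^2$, and $K$ is countable. So it remains to exclude an identity $\sum_jc_j\lambda_j\equiv0$ on such a bidisc, with constants $c_j\ne0$.

Differentiation of (\ref{eq:G}) gives $\partial_\sigma\lambda_j=\lambda_j(1-\partial_\nu\lambda_j)$. The sums $M_k=\sum_jc_j\lambda_j^k$ therefore satisfy
\[
\partial_\nu M_{k+1}=\frac{k+1}{k}\,\big(kM_k-\partial_\sigma M_k\big),\qquad k\ge1.
\]
If $M_1\equiv0$, then by induction all $M_k$ are polynomials in $\nu$ with coefficients holomorphic in $\sigma$. Fix $\sigma$. The coefficients of $\prod_j(y-\lambda_j)=y^n+\sum_{l<n}b_ly^l$ solve $\sum_lM_{k+l}b_l=-M_{k+n}$, $0\le k<n$. This linear system has determinant $\prod_jc_j\prod_{j<l}(\lambda_j-\lambda_l)^2\ne0$. So the $b_l$ are rational in $\nu$, and $w=e^{-\sigma}\lambda_1$ and $\xi=\lambda_1-\nu$ are algebraic functions of $\nu$.

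If $\xi$ were constant, then $w$ would be a non-constant root of the fixed monic polynomial $G(\cdot,\xi)$. Hence $\xi$ is non-constant and $w$ is an algebraic function of $\xi$. The functions $e^{-\gamma\xi}$ are linearly independent over the algebraic functions of $\xi$, so all $p_\gamma(w)$ vanish. This gives a polynomial factor of $G$, a contradiction.
\end{proof}

\subsection{Recovering the factors from the real parts}

\begin{theorem}\label{thm:spectrum}
Let $a$ be generic, and let $Q\ne0$ be a quasi-polynomial with real coefficients and exponents. Suppose that the real part of each root of $P_a$ is the real part of a root of $Q$. Then each transcendental factor $F$ of $P_a$ divides $Q(\cdot+i\omega)$ for some $\omega\in\R$, which may depend on $F$.
\end{theorem}

No genericity is assumed for $Q$. To deal with its coefficients and exponents we enlarge $K$, using the standard device of minimizing a predimension, cf.\ \cite{Kirby}.

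\begin{lemma}\label{lem:field}
Let $a$ be generic, and let $B\subset\C$ be a finite set containing the coefficients of all irreducible factors of $P_a$. There is a strong, algebraically closed field $E\supset K\cup B$ which is closed under $\exp$ and contains only finitely many roots of $P_a$.
\end{lemma}

\begin{proof}
Consider the $\Q$-spaces $V\supset K\cup B$ with $\dim(V/K)<\infty$. Since $K$ is strong, $\td(\hat V/K)-\dim(V/K)$ is a non-negative integer. Choose $V_0$ for which it is minimal. By minimality, $V_0$ is strong.

If $V$ is strong, then so is $\hat V$. Indeed, let $x=(x_1,\dots,x_n)$ be independent modulo $\hat V$. The transcendence degree of $(x,e^x)$ over $\hat V(e^{\hat V})$ is already attained over $\hat V(e^y)$ for some $y\in\hat V^k$ which is independent modulo $V$. It is thus at least $\td(x,y,e^x,e^y/\hat V)-k\ge n$.

Put $V_{n+1}=\hat V_n$ and $E=\bigcup_nV_n$. This field is algebraically closed and closed under $\exp$. It is strong, because the transcendence degree of a finite tuple over $E$ is attained over some $\hat V_n$.

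Let $\lambda_0\in E$ be a root of a transcendental factor $F=\sum p_\gamma e^{-\gamma\lambda}$ of $P_a$. We claim that $\lambda_0$ lies in the $K$-linear span $W$ of $V_0$. Suppose not, and let $n\ge0$ be minimal with $\lambda_0\in V_{n+1}$. Then $\gamma\lambda_0\notin V_n$ for all non-zero $\gamma\in K$. For $n=0$ this holds because $\lambda_0\notin W$, and for $n\ge1$ because $V_n$ is a field. Let $\gamma_1,\dots,\gamma_k\in K$ be a basis of the group generated by the exponents of $F$. The numbers $\gamma_j\lambda_0$ lie in $\hat V_n$ and are independent modulo $V_n$. So their exponentials are algebraically independent over $\hat V_n$. Hence all $p_\gamma(\lambda_0)$ vanish, which is impossible.

Since $\dim_KW<\infty$ and there are only finitely many trivial roots, the lemma follows from (G2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Take $E$ from Lemma~\ref{lem:field}, including the coefficients and exponents of $Q$ in $B$. Let $d$ be the degree of $F$, and $b$ the coefficient of the monomial $\lambda^{d-1}$ (with exponent $0$). Let $\bar F$ be the factor of $P_a$ with the conjugate coefficients. We can choose a root $\lambda_0$ of $F$ with
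\begin{equation}
\lambda_0\notin E,\qquad\bar\lambda_0\notin E,\qquad d\,\im\lambda_0\ne-\im b.\label{eq:choice}
\end{equation}

Each step below involves finitely many quasi-polynomials over $E$, that is, with coefficients and exponents in $E$. We choose $\Q$-independent $\gamma_1,\dots,\gamma_k\in E$ which generate a group containing their exponents. They then become regular functions on the algebraic group $\mathbb G=\C\times(\C^*)^k$, which we write additively, by means of the homomorphism
\[
\Pi x=(x,e^{-\gamma_1x},\dots,e^{-\gamma_kx}).
\]
If $x$ is a root of a non-zero such function, then $\td(\Pi x/E)\le k$. On the other hand, since $E$ is strong,
\begin{equation}
\td(\Pi x_1,\dots,\Pi x_n/E)\ge nk\label{eq:td}
\end{equation}
whenever $1,x_1,\dots,x_n$ are linearly independent over $E$.

\emph{Step 1: $F$ divides every quasi-polynomial over $E$ which vanishes at $\lambda_0$.} Indeed, by (\ref{eq:td}), $\Pi\lambda_0$ is a generic point over $E$ of the irreducible hypersurface $\{F=0\}\subset\mathbb G$.

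\emph{Step 2: $1,\lambda_0,\bar\lambda_0$ are linearly independent over $E$.} Otherwise $\bar\lambda_0=\alpha\lambda_0+\beta$ with $\alpha,\beta\in E$ and $\alpha\ne0$. Step 1 gives $\bar F(\alpha\lambda+\beta)=\alpha^dF(\lambda)$. So multiplication by $\alpha$ permutes the exponents of $F$. These are non-negative and not all zero, whence $\alpha=1$. Comparing the coefficients of $\lambda^{d-1}$ gives $d\beta+\bar b=b$, contrary to (\ref{eq:choice}).

\emph{Step 3: If $\alpha,\beta\in E\setminus\{0\}$, no non-zero quasi-polynomial over $E$ vanishes at $\alpha\lambda_0+\beta\bar\lambda_0$.} The numbers $x=\alpha\lambda_0$ and $y=\beta\bar\lambda_0$ are roots of the monic irreducible quasi-polynomials $F_1=\alpha^dF(\cdot/\alpha)$ and $F_2=\beta^d\bar F(\cdot/\beta)$. Let $Z_1,Z_2\subset\mathbb G$ be their hypersurfaces. By Step 2 and (\ref{eq:td}), $(\Pi x,\Pi y)$ is a generic point of $Z_1\times Z_2$.

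If the claim fails, the Zariski closure of $Z_1+Z_2$ is therefore a proper irreducible subvariety of $\mathbb G$. It contains all hypersurfaces $Z_1+p$, $p\in Z_2$, so these coincide and have the same monic irreducible equation. But the coefficient of $\lambda^{d-1}$ in the equation of $Z_1+p$ is that of $F_1$ minus $d$ times the first coordinate of $p$. Hence the first coordinate is constant on $Z_2$. This means $y\in E$, a contradiction.

\emph{Step 4: Conclusion.} Let $\mu$ be a root of $Q$ with $\re\mu=\re\lambda_0$. Then $\bar\mu$ is also a root, and
\[
\sigma:=\lambda_0+\bar\lambda_0=\mu+\bar\mu .
\]
Suppose that $1,\lambda_0,\bar\lambda_0,\mu$ are linearly independent over $E$. By (\ref{eq:td}), $\Pi\mu$ has transcendence degree at least $3k-2k=k$ over $E(\Pi\lambda_0,\Pi\bar\lambda_0)$, hence also over the subfield $E(\Pi\sigma)$. By Step 3, $\td(\Pi\sigma/E)=k+1$. This yields the contradiction
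\[
2k+1\le\td(\Pi\mu,\Pi\sigma/E)=\td(\Pi\mu,\Pi\bar\mu/E)\le2k.
\]
Thus there are $\alpha,\beta,\gamma\in E$ with
\[
\mu=\alpha\lambda_0+\beta\bar\lambda_0+\gamma,\qquad\bar\mu=(1-\alpha)\lambda_0+(1-\beta)\bar\lambda_0-\gamma.
\]
Step 3, applied to $Q(\cdot\pm\gamma)$, shows $\alpha\beta=(1-\alpha)(1-\beta)=0$. After exchanging $\mu$ and $\bar\mu$ if necessary, $\mu-\lambda_0\in E$. This difference is purely imaginary, say $i\omega$. By Step 1, $F$ divides $Q(\cdot+i\omega)$.
\end{proof}

\section{The timeshift transformation with several copies}\label{sec:transformation}

\subsection{Definitions}

A pair $v=(j,\eta)\in\mathcal N\times\R$ is called a \emph{copy} of the node $j$. It stands for the signal $x_j(t+\eta)$.

\begin{definition}
A finite set $S$ of copies is $\Theta$-closed if it contains a copy of each node and if, for each $v=(j,\eta)\in S$ and $\ell\in I_j$, there is $v_\ell=(s(\ell),\eta')\in S$ with
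\[
\theta(v,\ell):=\tau(\ell)-\eta+\eta'\in\Theta\cup\{0\}.
\]
The copy of $j$ with the largest $\eta$ is its master. We call $S$ rooted if each other copy $v=(j,\eta)$ has a parent $v^+=(j,\eta+\theta_v)\in S$ with $\theta_v\in\Theta$.
\end{definition}

A CTT is the case of one copy for each node, and this set is rooted. In general the copies form a network which is fibred over the given one in the sense of \cite{Boldi}. A (rooted) closed set for a timeshifted network yields one for the original network by adding the timeshifts. So we may apply a CTT before constructing $S$.

We associate with $S$ the $\Theta$-system
\begin{equation}
\dot z_v(t)=f_j\Big(\big(z_{v_\ell}(t-\theta(v,\ell))\big)_{\ell\in I_j}\Big)-\beta\big(z_v(t)-z_{v^+}(t-\theta_v)\big),\label{eq:lift}
\end{equation}
where $v=(j,\eta)\in S$ and $\beta>0$. The last term is a master--slave feedback of the kind familiar from synchronization problems. It is omitted for masters, and omitted altogether if $S$ is not rooted.

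\subsection{CT-embeddings}

\begin{definition}
A CT-embedding of $\Phi$ into $\Psi$ consists of Lipschitz maps $T:X\to Y$, $\tilde T:Y\to X$ and a number $\bar\eta\ge0$ such that
\[
T\circ\Phi_t=\Psi_t\circ T\quad(t\ge0),\qquad\tilde T\circ T=\Phi_{\bar\eta}.
\]
It is attracting, with rate $\kappa>0$, if there is $M$ such that
\begin{equation}
\dist(\Psi_t\psi,TX)\le Me^{-\kappa t}\dist(\psi,TX)\quad\text{for all }\psi\in Y,\ t\ge0.\label{eq:attr}
\end{equation}
\end{definition}

On $TX$, and by continuity on its closure, these identities imply
\begin{equation}
\tilde T\circ\Psi_t=\Phi_t\circ\tilde T,\qquad T\circ\tilde T=\Psi_{\bar\eta}.\label{eq:reverse}
\end{equation}
A Lipschitz CT-equivalence in the sense of \cite{LPK} is a CT-embedding for which (\ref{eq:reverse}) holds on all of $Y$.

\begin{theorem}\label{thm:lift}
If $S$ is $\Theta$-closed, then (\ref{eq:net}) has a CT-embedding into (\ref{eq:lift}). If $S$ is also rooted and $\kappa>0$ is given, this embedding is attracting with rate $\kappa$ for all large $\beta$.
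\end{theorem}

\begin{proof}
After a common translation all shifts lie in an interval $[0,\bar\eta]$. Let $(j,\eta_j)$ be the master of $j$. If $x$ solves (\ref{eq:net}), then $z_{(j,\eta)}(t)=x_j(t+\eta)$ solves (\ref{eq:lift}) with vanishing feedback. For solutions $x$ and $z$ with initial segments $\varphi$ and $\psi$, and for $\vartheta\in[-h,0]$, define
\[
(T\varphi)_{(j,\eta)}(\vartheta)=x_j(\vartheta+\eta),\qquad(\tilde T\psi)_j(\vartheta)=z_{(j,\eta_j)}(\vartheta+\bar\eta-\eta_j).
\]
These maps are Lipschitz and satisfy the two required identities.

Now let $S$ be rooted, let $z$ start at any $\psi\in Y$, and put $d_0=\dist(\psi,TX)$. The functions $u_v(t)=z_v(t-\eta)$, $v=(j,\eta)$, satisfy for $t\ge\bar\eta$
\[
\dot u_v(t)=f_j\Big(\big(u_{v_\ell}(t-\tau(\ell))\big)_{\ell\in I_j}\Big)-\beta\big(u_v(t)-u_{v^+}(t)\big).
\]
Consider the errors $\varepsilon_v=u_v-u_{(j,\eta_j)}$ of the copies which are not masters. They obey
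\[
\dot\varepsilon=-\beta(I-J)\varepsilon+R(t),\qquad|R(t)|\le\Lambda\max_{[t-h,t]}|\varepsilon|.
\]
Here $J$ is the nilpotent matrix of the parent relation, and $\Lambda$ does not depend on $\beta$. There is $M_0\ge1$, independent of $\beta$, with $\|e^{-\beta t(I-J)}\|\le M_0e^{-\beta t/2}$. Let $y(t)$ be the maximum of $e^{\kappa t'}|\varepsilon(t')|$ over $\bar\eta-h\le t'\le t$. For $\beta>2\kappa$, variation of constants gives
\[
y(t)\le M_0\,y(\bar\eta)+\frac{M_0\Lambda e^{\kappa h}}{\beta/2-\kappa}\,y(t).
\]
Hence $y(t)\le2M_0y(\bar\eta)$ if $\beta$ is large. Fix such a $\beta$. The restriction of $\varepsilon$ to $[\bar\eta-h,\bar\eta]$ is a Lipschitz function of $\psi$ which vanishes on $TX$. Therefore $|\varepsilon(t)|=O(e^{-\kappa t}d_0)$, uniformly in $\psi$.

For $t\ge\bar\eta$ let $x$ be the solution of (\ref{eq:net}) with initial segment $\varphi_j(\vartheta)=u_{(j,\eta_j)}(t+\vartheta)$. From time $t$ on, the masters solve (\ref{eq:net}) up to a forcing of size $O(e^{-\kappa t}d_0)$. By Gronwall's inequality, $u_v(t+t')-x_j(t')=O(e^{-\kappa t}d_0)$ for $-h\le t'\le\bar\eta$ and all copies $v$ of $j$. Thus $\|\Psi_t\psi-T\varphi\|=O(e^{-\kappa t}d_0)$. For $t\le\bar\eta$, (\ref{eq:attr}) follows from the Lipschitz continuity of $\Psi_t$ and from $\Psi_t(TX)\subset TX$.
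\end{proof}

\subsection{Dynamical invariants of CT-embeddings}

\begin{lemma}\label{lem:invariants}
Consider a CT-embedding of (\ref{eq:net}) into (\ref{eq:target}). Let $\bar x$ be an equilibrium with gains $a$, and let $Q$ be the characteristic function of the equilibrium $T\bar x$.

\emph{(i)} The real part of each root of $P_a$ is the real part of a root of $Q$.

\emph{(ii)} If the embedding is attracting, $T$ is a bijection between the bounded entire orbits of $\Phi$ and those of $\Psi$.

\emph{(iii)} Suppose in addition that $f$ is linear, $\bar x=0$, and $\alpha>0$. Then $Q$ has at most as many roots with $\re\lambda>\alpha$ as $P_a$ has with $\re\lambda\ge\alpha$, counted with multiplicity.
\end{lemma}

\begin{proof}
Ad (i): Move both equilibria to $0$, and let $\Lambda$ be a Lipschitz constant of $T$ and $\tilde T$. A root of $P_a$ with real part $\alpha$ yields a real solution $\xi$ of the linearization of (\ref{eq:net}) whose segments satisfy $\|\xi_t\|\asymp e^{\alpha t}$. For $\delta>0$ we have
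\[
\Lambda^{-1}\|\Phi_{t+\bar\eta}(\delta\xi_0)\|\le\|\Psi_t(T(\delta\xi_0))\|\le\Lambda\|\Phi_t(\delta\xi_0)\|.
\]
Let $U_t=D\Psi_t(0)$. The vectors $\delta^{-1}T(\delta\xi_0)$ are bounded and $U_h$ is compact. So their images under $U_h$ converge to some $\psi$ along a sequence $\delta\to0$. Dividing by $\delta$ and passing to the limit, we obtain
\[
\Lambda^{-1}\|\xi_{t+\bar\eta}\|\le\|U_{t-h}\psi\|\le\Lambda\|\xi_t\|,\qquad t\ge h.
\]
If no root of $Q$ had real part $\alpha$, the spectral decomposition \cite[Ch.~7]{Hale} would imply that $e^{-\alpha t}\|U_t\psi\|$ tends to $0$ or to $\infty$. This contradicts the last estimate.

Ad (ii): By (\ref{eq:attr}), an orbit $(\psi_t)$ which exists and is bounded as $t\to-\infty$ lies in the closure of $TX$. By (\ref{eq:reverse}), $\varphi_t=\tilde T\psi_{t-\bar\eta}$ is an orbit of $\Phi$ with $T\varphi_t=\psi_t$. It is the only one, since $\tilde T\circ T=\Phi_{\bar\eta}$.

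Ad (iii): Let $Q$ have $d$ roots with $\re\lambda>\alpha$. We apply the local strong unstable manifold theorem to the $C^1$ map $\Psi_{\bar\eta+h}$, see \cite[Appendix~I]{KWW}. It gives a $d$-dimensional manifold $\mathcal W$ on which this map is injective, and whose points have backward orbits converging to $T\bar x$ like $O(e^{\alpha t})$ as $t\to-\infty$. As in (ii), these orbits lie in the closure of $TX$. By (\ref{eq:reverse}), $\tilde T$ is injective on $\mathcal W$, and each point of $\tilde T\mathcal W$ has a backward orbit of size $O(e^{\alpha t})$. Since $\Phi$ is linear, $\tilde T\mathcal W$ lies in the generalized eigenspace of the roots with $\re\lambda\ge\alpha$. By invariance of domain, this space has dimension at least $d$.
\end{proof}

Part (ii) does not use the equilibrium. It shows that an attracting embedding neither creates nor destroys equilibria, periodic orbits or other bounded invariant sets.

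\section{Reduction to the minimal number of delays}\label{sec:reduction}

We can now state the main results. In both of them the delays $\tau(\ell)\ge0$ are arbitrary.

\begin{theorem}\label{thm:main}
For a network and a finite set $\Theta\subset(0,\infty)$, the following are equivalent.

\emph{(i)} $\tau(c)/|c|\in\co\Theta$ for each cycle $c$.

\emph{(ii)} There is a $\Theta$-closed set of copies.

\emph{(iii)} For every $f$, system (\ref{eq:net}) has a CT-embedding into a $\Theta$-system.

\emph{(iv)} For some $f$ with a generic equilibrium, system (\ref{eq:net}) has a CT-embedding into a $\Theta$-system.

\noindent The least cardinality of a set $\Theta$ with these properties is $\rho$.
\end{theorem}

For attracting embeddings the answer depends on the following condition.
\begin{quote}
$(*)$ There are $r$ positive numbers such that, for each cycle $c$, $\tau(c)$ is a sum of at most $|c|$ of them, repetitions being allowed.
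\end{quote}

\begin{theorem}\label{thm:attr}
\emph{(i)} For each network there is a set $\Theta$ of at most $\min\{C,r+1\}$ delays such that, for every $f$ and every $\kappa>0$, system (\ref{eq:net}) has an attracting CT-embedding with rate $\kappa$ into a $\Theta$-system.

\emph{(ii)} If the network is strongly connected and $(*)$ holds, then $r$ delays suffice in \emph{(i)}.

\emph{(iii)} If the network is strongly connected and $(*)$ fails, there is a linear $f$ for which (\ref{eq:net}) has no attracting CT-embedding, with any rate, into any system with at most $r$ delays.
\end{theorem}

By Theorem~\ref{thm:main}, the number $r=\rho$ in (ii) is also minimal. For the example (\ref{eq:example}) we have $r=1$, and $(*)$ fails. For a vector $q$ with non-negative entries we write $|q|=\sum_kq_k$ below, and $e_k$ denotes the $k$-th unit vector.

\subsection{Construction of a closed set of copies}

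\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)]
The idea is to follow the inputs of a node backwards and to keep account of the delay which is still owed. Whenever a cycle closes, its delay is put into a queue, from which one element of $\Theta$ can be paid in each step.

Write $\theta=(\theta_1,\dots,\theta_m)$. By (i) there are an integer $D\ge1$ and vectors $w(c)\in D^{-1}\N_0^m$ with $\tau(c)=w(c)\cdot\theta$ and $|w(c)|\le|c|$. Let $S$ be the finite set of all copies
\[
\big(j,\,-\tau(p)-q\cdot\theta\big),
\]
where $p$ is a simple directed path starting at $j$, possibly of length zero, $q\in D^{-1}\N_0^m$, and $|p|+|q|\le N+m$.

Take such a copy and a link $\ell\in I_j$. If the path $\ell p$ is simple, put $p'=\ell p$ and $q'=q$. Otherwise $\ell p$ consists of a cycle $c$ followed by a simple path $p'$ starting at $s(\ell)$, and we put $q'=q+w(c)$. In both cases
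\[
\tau(p')+q'\cdot\theta=\tau(\ell)+\tau(p)+q\cdot\theta,\qquad|p'|+|q'|\le N+m+1.
\]
If some $q'_k\ge1$, the pair $(p',q'-e_k)$ defines a copy in $S$ which supplies the input with delay $\theta_k$. Otherwise $|p'|+|q'|\le N-1+m$, and $(p',q')$ defines a copy in $S$ which supplies it with delay $0$. So $S$ is $\Theta$-closed.

Theorem~\ref{thm:lift} gives (ii)$\Rightarrow$(iii). For (iii)$\Rightarrow$(iv), take a linear $f$ with generic gains, which exists by Lemma~\ref{lem:generic}.
\end{proof}

\subsection{Construction of a rooted set of copies}

Closing a set of copies calls for long delays, while rooting it calls for short ones. Simultaneous Diophantine approximation shows that $r$ short delays and a single long one can do both.

\begin{lemma}\label{lem:kronecker}
Let $\Gamma\subset\R$ be a finitely generated group of rank $r\ge1$, and let $A\subset\Gamma$ be a finite set of positive numbers. There are $\theta\in(0,\infty)^r$, a homomorphism $w:\Gamma\to\Z^r$ and a vector $e_{r+1}\in\Z^r$ with positive entries such that $\gamma=w(\gamma)\cdot\theta$ for all $\gamma\in\Gamma$ and
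\[
w(A)\subset\Delta:=\operatorname{conv}\{0,e_1,\dots,e_r,e_{r+1}\}\subset\R^r.
\]
\end{lemma}

\begin{proof}
After rescaling, $\Gamma$ has a basis $\gamma_1,\dots,\gamma_{r-1},1$. Fix a positive $H\in\Gamma$ with $H\ge4\gamma$ for all $\gamma\in A$. Fix $\delta\in(0,\frac12]$ with $\frac14+\delta+6r\delta H\le1$.

Take a small simplex in $\R^{r-1}$ with vertices $b_1,\dots,b_r$ and with $0$ in its interior. By Kronecker's theorem, the rotation of the torus by $(\gamma_1,\dots,\gamma_{r-1})$ is minimal, so its orbits visit each non-empty open set with bounded gaps. After a slight perturbation of the vertices we thus find $v\ge1$ and integers $v_1,\dots,v_r\in[v,2v]$ with
\[
v_k(\gamma_1,\dots,\gamma_{r-1})+b_k\in\Z^{r-1}.
\]
(For $r=1$ take $v=v_1=1$.) Let $\epsilon_k:\Gamma\to\R$ be the homomorphism with $\epsilon_k(\gamma_l)=(b_k)_l$ and $\epsilon_k(1)=0$. Then $w_k(\gamma)=v_k\gamma+\epsilon_k(\gamma)$ is integer valued. Choose $\theta_k>0$ with $\sum\theta_kb_k=0$ and $\sum\theta_kv_k=1$. This gives $w(\gamma)\cdot\theta=\gamma$.

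If the simplex is small enough, then $|\epsilon_k(\gamma)|\le\delta\gamma$ on $A\cup\{H\}$. So $w$ has positive entries on this set, and $w_k(H)\le3vH$. Put $e_{r+1}=w(H)$. For $\gamma\in A$ the ratios $\alpha_k=w_k(\gamma)/w_k(H)$ satisfy
\[
\Big|\alpha_k-\frac\gamma H\Big|\le\frac\gamma H\cdot\frac{2\delta}{v_k-\delta}\le\frac\delta v.
\]
With $\alpha=\min_k\alpha_k\in(0,\frac14+\delta]$ we obtain $w(\gamma)=\alpha e_{r+1}+q$, where $0\le q_k=(\alpha_k-\alpha)w_k(H)\le6\delta H$. Hence $\alpha+|q|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attr}, (i) and (ii)]
By Theorem~\ref{thm:lift} we only have to find rooted $\Theta$-closed sets. We may assume (\ref{eq:gauge}).

Ad (i): One copy of each node gives the bound $C$, and also settles the case $r=0$. For $r\ge1$ apply Lemma~\ref{lem:kronecker} to the set of positive delays. Put $\theta_{r+1}=e_{r+1}\cdot\theta$ and
\[
\Theta=\{\theta_1,\dots,\theta_{r+1}\},\quad U=\Z^r\cap(r+1)\Delta,\quad S=\mathcal N\times\{-u\cdot\theta:u\in U\}.
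\]
The points of $n\Delta$ are the sums $\sum_{k\le r+1}q_ke_k$ with $q\ge0$ and $|q|\le n$.

For $u\in U$ and a link $\ell$, the integer point $u'=u+w(\tau(\ell))$ has such a representation with $|q|\le r+2$. If some $q_k\ge1$, then $u'-e_k\in U$. Otherwise $|q|<r+1$ and $u'\in U$. Thus $S$ is $\Theta$-closed.

To see that $S$ is rooted, let $u=\sum q_ke_k\in U\setminus\{0\}$ with $|q|\le r+1$. We need an index $k$ with $u-e_k\in U$. This is clear if some $q_k\ge1$. Otherwise decrease $q_{r+1}$ continuously, and increase $q_1,\dots,q_r$ so that $u$ is unchanged. At $q_{r+1}=0$ these are the coordinates of the non-zero integer vector $u$. So there is a first moment at which some $q_k$ equals $1$. At that moment $|q|\le r+1$, and $u-e_k\in U$ follows.

Ad (ii): Let $\theta=(\theta_1,\dots,\theta_r)$ be as in $(*)$. These numbers generate a group containing $\Gamma$, so they are rationally independent. Hence $\tau(\ell)=w(\ell)\cdot\theta$ with unique $w(\ell)\in\Z^r$. By $(*)$, the sum $w(c)$ over a cycle satisfies $w(c)\ge0$ and $|w(c)|\le|c|$.

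If an integer weight $\omega$ on the links has non-negative sums over all cycles, there are integers $p_j\ge0$ with $\omega(\ell)-p_{t(\ell)}+p_{s(\ell)}\ge0$. One takes the $\omega$-distances from a fixed node and adds a constant. Applied to each coordinate of $w$, this yields a CTT after which all $w(\ell)\ge0$. Applied then to $1-|w(\ell)|$, it yields integers $B_j\ge0$ with
\[
B_{t(\ell)}+|w(\ell)|\le B_{s(\ell)}+1.
\]
Let $S=\{(j,-q\cdot\theta):q\in\N_0^r,\ |q|\le B_j\}$. This set is closed, because $q+w(\ell)$ either is zero or allows the subtraction of a unit vector. It is rooted, because each non-zero $q$ allows the same.
\end{proof}

\subsection{Minimality of the number of delays}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Assume (iv). Let $a$ be the generic gains, and $Q$ the characteristic function of the image of the equilibrium. By Lemma~\ref{lem:invariants}(i) and Theorem~\ref{thm:spectrum}, each transcendental factor of $P_a$ divides a translate of $Q$. By Lemma~\ref{lem:bounded} all factors of $P_a$ are $\Theta$-bounded, and hence so is $P_a$. Now (G1) gives (i).

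Condition (i) implies $\#\Theta\ge\rho$. Conversely, if $\rho=0$ it holds for $\Theta=\emptyset$. If $\rho\ge1$, apply Lemma~\ref{lem:kronecker} to the positive numbers $\tau(c)$ and the group they generate. We get $\theta_1,\dots,\theta_\rho>0$ of which each $\tau(c)$ is a non-negative integer combination. Then (i) holds for $\{n\theta_1,\dots,n\theta_\rho\}$ if the integer $n$ is large.
\end{proof}

\begin{corollary}\label{cor:C}
Let the network be strongly connected, and let the delay sums of the $C$ fundamental semicycles of a spanning tree be rationally independent. If (\ref{eq:net}) has a generic equilibrium, then every system (\ref{eq:target}) which is Lipschitz CT-equivalent to it has at least $C$ delays.
\end{corollary}

\begin{proof}
Here $\rho=r=C$, and the equivalence is a CT-embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attr}(iii)]
We first choose the gains. Since $(*)$ fails, there is a cycle $c_0$ with $\tau_0=\tau(c_0)>0$. Put $n=|c_0|$ and $b=2\pi/\tau_0$. Let $a^*$ equal $b$ on $c_0$ and $0$ elsewhere. For a vector $\zeta=(\zeta_\ell)$ of complex numbers of modulus one, write $\zeta a=(\zeta_\ell a_\ell)$. Then
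\[
P_{\zeta a^*}(\lambda)=\lambda^{N-n}\big(\lambda^n-\zeta_0b^ne^{-\tau_0\lambda}\big),\qquad\zeta_0=\prod_{\ell\in c_0}\zeta_\ell .
\]
Its roots with positive real part are the points of the arc $|\lambda|e^{\tau_0\re\lambda/n}=b$, $\re\lambda>0$, at which $\phi=n\arg\lambda+\tau_0\im\lambda$ equals $\arg\zeta_0$ modulo $2\pi$. The arc is a graph over $|\im\lambda|<b$. Along it, $\phi$ is odd and strictly increasing and covers $[-2\pi,2\pi]$, while $\re\lambda$ strictly decreases with $|\phi|$. Let $\alpha>0$ be the real part at $\phi=3\pi/2$. Then for $a=a^*$:
\begin{enumerate}
\item[(a)] $P_a$ has exactly one root $\alpha_0$ with $\re\lambda\ge\alpha$. It is simple and real, and $\alpha_0>\alpha$.
\item[(b)] For every $\zeta$, the function $P_{\zeta a}$ has a root with $\re\lambda>\alpha$.
\end{enumerate}
The roots in the right half plane are bounded, locally uniformly in $a$, and $\zeta$ ranges over a compact set. By Rouch\'e's theorem, (a) and (b) persist near $a^*$. Fix generic gains $a$ in this neighbourhood with all $a_\ell>0$, and let $f$ be linear with these gains.

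Suppose that (\ref{eq:net}) has an attracting CT-embedding into a $\Theta$-system, and let $Q$ be the characteristic function at $T0$. By (a) and Lemma~\ref{lem:invariants}(i),(iii), $Q$ has exactly one root with $\re\lambda>\alpha$, and its real part is $\alpha_0$. We claim that
\begin{equation}
\tau(c)\in\Z\theta_1+\dots+\Z\theta_m\quad\text{for each cycle }c.\label{eq:integral}
\end{equation}

Let $\chi$ be any homomorphism from $(\C,+)$ to the unit circle with $\chi=1$ on $\Theta$. The substitution $e^{-\gamma\lambda}\mapsto\chi(\gamma)e^{-\gamma\lambda}$ is an automorphism of $\mathcal R[\lambda]$. It fixes ordinary polynomials and all translates of $Q$, and it maps $P_a$ to $P_{\zeta a}$ with $\zeta_\ell=\chi(\tau(\ell))$. By Theorem~\ref{thm:spectrum}, each transcendental factor of $P_{\zeta a}$ therefore divides some $Q(\cdot+i\omega)$. The other factors are factors of $P_a$. So the real part of each root of $P_{\zeta a}$ is the real part of a root of $Q$. By (b), $P_{\zeta a}$ has a root $\mu$ with $\re\mu=\alpha_0$.

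We now use Wielandt's argument from Perron--Frobenius theory. For real $\lambda$ the matrix $A_a(\lambda)$ is non-negative and irreducible. Its spectral radius is continuous and non-increasing in $\lambda$, and it is at least $\alpha_0$ at $\lambda=\alpha_0$. So it equals $\lambda$ at some $\lambda\ge\alpha_0$, and by (a) this point is $\alpha_0$. Take $y\ne0$ with $\mu y=A_{\zeta a}(\mu)y$, and let $\hat y=(|y_j|)_j$. Then
\[
\alpha_0\hat y\le|\mu|\,\hat y\le A_a(\alpha_0)\hat y.
\]
Multiplication by the positive left Perron vector shows that equality holds throughout. Thus $\mu=\alpha_0$, all $y_j$ are non-zero, and $\zeta_\ell y_{s(\ell)}$ has the same argument as $y_{t(\ell)}$ for each link. Going around a cycle gives $\chi(\tau(c))=1$. Characters separate the points of an abelian group, so (\ref{eq:integral}) follows.

Finally, by Theorem~\ref{thm:main}, $\tau(c)=w(c)\cdot\theta$ with rational $w(c)\ge0$ and $|w(c)|\le|c|$. If $m\le r=\rho$, then $m=r$ and the $\theta_k$ are rationally independent. By (\ref{eq:integral}), the vectors $w(c)$ are then integral. This is $(*)$, a contradiction.
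\end{proof}

Some hypothesis on $f$ is needed for the lower bound, since $f$ might ignore its delayed arguments. The Lipschitz condition cannot be replaced by continuity either. To see this, let $\tau\in(0,1)$ be irrational and compare
\[
\dot x(t)=-a_1x(t-1)-a_2x(t-\tau),\qquad\dot z(t)=-z(t-1),
\]
for $(a_1,a_2)$ near $(1,0)$. The first equation has $\rho=2$. The roots of the second are simple and come in conjugate pairs $\mu_k,\bar\mu_k$, $k\ge1$, with $0>\re\mu_k=-\log k+O(1)$. By Rouch\'e's theorem the roots $\lambda_k,\bar\lambda_k$ of the first are uniformly close to them. For large $t$, the solution with initial segment $\varphi$ is $\re\sum_kc_k(\varphi)e^{\lambda_kt}$, with uniformly bounded linear functionals $c_k$, and likewise for $z$ \cite{Bellman}. The homeomorphisms $H_k(y)=y\,|y|^{(\mu_k-\lambda_k)/\re\lambda_k}$ of $\C$ satisfy $H_k(e^{\lambda_kt}y)=e^{\mu_kt}H_k(y)$. For large $\eta$ the series
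\[
(T\varphi)(\vartheta)=\re\sum_kH_k\big(e^{\lambda_k\eta}c_k(\varphi)\big)\,e^{\mu_k\vartheta}
\]
converges uniformly on bounded sets, and so does the analogous series $\tilde T$ formed with $H_k^{-1}$. These maps give a continuous CT-equivalence, with $\bar\eta=2\eta$, to an equation with one delay.

\section{Conclusion}

By allowing several timeshifted copies of each node, we have replaced the cycle space dimension $C$ by the rational rank $\rho$ of the roundtrip times of the directed cycles. This number is exact for every network and every distribution of delays. In the presence of a generic equilibrium, no Lipschitz embedding into a DDE of any dimension needs fewer delays. For generic delays, $\rho$ is the sum of the cycle space dimensions of the strongly connected components. For commensurable delays it is at most one.

If the embedded system is required to attract all solutions exponentially, $\min\{C,r+1\}$ delays suffice. For strongly connected networks the least number which works for all $f$ is $r$ if $(*)$ holds, and $r+1$ otherwise. For networks which are not strongly connected we have only shown that this number lies between $\rho$ and $\min\{C,r+1\}$. Delays between different components do not enter the spectrum of an equilibrium, so closing this gap will require other invariants. Finally, our reductions trade delays for additional variables, and we have not tried to minimize the number of these.

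\end{document}
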